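\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
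\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\begin{abstract}
We show that in positive and mixed characteristic, an excellent space which is \'etale locally the good moduli space of a regular Artin stack is globally the good moduli space of a canonical regular Artin stack, and that this stack leaves the regular locus unchanged. In characteristic zero we prove the same when the identity components of the stabilizers are tori, and we show that without such a hypothesis the statement fails, even locally. This removes both the log structure and the ground field from Satriano's stacky resolution theorem for log smooth schemes.
\end{abstract}

\title{Canonical Artin Stacks over Good Moduli Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A singular space $X$ can sometimes be realized as the good moduli space (\cite{alper}) of a regular Artin stack, which may then be used in place of a desingularization. We call a good moduli space morphism $\XX\to X$ a \emph{stacky resolution} if $\XX$ is regular and the morphism is an isomorphism over the regular locus $X^{reg}$. Vistoli \cite[2.8, 2.9]{vistoli} constructed stacky resolutions of varieties with tame quotient singularities, and Satriano \cite[Thm 1.10]{cst} extended this to quotients by finite linearly reductive group schemes. Building on work of Iwanari \cite{iwanari}, Satriano then proved in \cite[Thm 3.2]{sat} that every fs log scheme which is log smooth over a field has a stacky resolution.

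The last construction is made out of the log structure, and its later extensions to toric stacks \cite[\S5]{gs} and toroidal stacks \cite{aq} keep a structure of this kind. Smooth stacks have been attached to more general singularities, but with different conclusions. The crepant resolutions of \cite{su} are not required to have $X$ as a good moduli space, and the reduction of stabilizers in \cite{er} replaces $X$ by a blow-up.

If $X$ has a stacky resolution, then it is certainly, \'etale locally, the good moduli space of \emph{some} regular stack. We prove that away from characteristic zero this necessary condition is sufficient. Following \cite{hr}, call an affine group scheme of finite type over a field \emph{nice} if its identity component is of multiplicative type and its number of geometric components is invertible in the field.

\begin{maintheorem}
Let $X$ be an excellent algebraic space which is \'etale locally the good moduli space of a regular Artin stack. Assume either that all closed points of $X$ have positive residue characteristic, or that these local stacks have nice stabilizers. Then $X$ has a stacky resolution $f:\XX\to X$ with the following properties.
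\begin{enumerate}
\item $\XX$ has nice stabilizers, and the complement of $f^{-1}(X^{reg})$ has codimension at least $2$. This determines $f$ up to canonical isomorphism, and $f$ commutes with smooth base change.
\item If $h:\mathcal T\to X$ is a morphism from a regular stack and the complement of $h^{-1}(X^{reg})$ has codimension at least $2$, then $h$ lifts to $\XX$, uniquely up to unique isomorphism.
\item If $X$ is of finite type over a regular excellent scheme $S$ and the local stacks are smooth over $S$, then $\XX$ is smooth over $S$.
\end{enumerate}
\end{maintheorem}

The local stacks need not be compatible with one another, or even birational to $X$. For log smooth $X$ we recover the stack of \cite{sat}, which is therefore independent of the log structure. The theorem also covers log regular schemes of mixed characteristic, varieties with toric singularities and no given boundary, and arbitrary tame finite quotients of such varieties (Examples \ref{ex:log} and \ref{ex:quot}). Part (2) extends the universal property of canonical Deligne-Mumford stacks in \cite[Thm 4.6]{fmn}.

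The main difficulty is local. Over $\C$, Braun and Moraga \cite{bm} attach a canonical cover to a klt germ, and show that it is smooth exactly for those finite quotients of toric germs which are unramified in codimension one. We have to deal with quotients which do ramify along divisors, and the reflections responsible need not lift to pseudo-reflections of a vector space. In Section \ref{sec:small} we sort these reflections into three types and remove each type. In Section \ref{sec:stack} we transfer this procedure from representations to regular stacks and glue.

We give one application of the method, and then show that the hypotheses of the theorem cannot be dropped.

\subsection*{Chevalley-Shephard-Todd theorem for nice group schemes}
As in \cite{sat}, the stacky resolution theorem comes with a criterion for a ring of invariants to be polynomial. Theorem \ref{thm:cst} gives such a criterion for all nice group schemes, and hence for all linearly reductive group schemes in positive characteristic. The closest earlier results we know are those of \cite{cst} for finite group schemes, of \cite{sat} for diagonalizable ones, of Nakajima \cite{nakajima} on lifting pseudo-reflections through a central torus, and of Lorenz \cite{lorenz} and Crowley, Gong, and Simpson \cite{cgs} on reflections of a lattice.

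\subsection*{Characteristic zero}
In Theorem \ref{thm:counter} we show that in characteristic zero, the seven-dimensional ordinary double point is the good moduli space of $[\mathbb A^{15}/\SL_3]$, but has no stacky resolution, even \'etale locally. Thus the assertion
\begin{quote}
\emph{every good moduli space of a smooth Artin stack over $k$ has a stacky resolution}
\end{quote}
is true if and only if the field $k$ has positive characteristic. We do not determine which individual quotients by groups that are not nice have stacky resolutions.

\subsection*{Notation and prerequisites}
Stacks and algebraic spaces are noetherian. Good moduli space morphisms are always taken to be of finite type with affine diagonal. An open substack is \emph{big} if its complement has codimension at least $2$. We write $D(A)$ for the diagonalizable group scheme with character group $A$. Subgroups of group schemes are closed subgroup schemes. By Nagata's theorem \cite[Thm 1.2]{hr}, a linearly reductive group scheme over a field of positive characteristic is nice.

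We use the following properties of a good moduli space morphism $f:\YY\to X$ from \cite[4.5, 4.7, 4.16, 9.1, 12.14]{alper}. It is surjective, closed, and stable under base change. The functor $f_*$ is exact, preserves coherence, and satisfies $f_*f^*=\mathrm{id}$. If $\YY$ is noetherian, normal, flat over a base, or of finite type over an excellent base, then so is $X$. Each fiber of $f$ has a unique closed point, and its stabilizer is linearly reductive.

\section{Small Representations}
\label{sec:small}

Throughout this section, $k$ is an algebraically closed field, $G$ is a nice group scheme over $k$, and $V$ is a finite-dimensional representation of $G$. Let $\pi:V\to V\git G=\Spec k[V]^G$ be the quotient map.

\begin{definition}
The representation $V$ is \emph{small} if there is an open $U\subset V\git G$ such that $\pi^{-1}(U)$ is big in $V$ and is a $G$-torsor over $U$. A non-constant homogeneous semi-invariant $x\in k[V]$ is \emph{exceptional} if $\pi(\{x=0\})$ has codimension at least $2$. A subgroup $N\subset G$ is \emph{coregular} if it is normal and $k[V]^N$ is a polynomial ring.
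\end{definition}

If $x$ is exceptional, then normality of $V\git G$ gives
\begin{equation}
\label{eq:exc}
k[V][1/x]^G=k[V]^G.
\end{equation}
If $N$ is coregular, then by linear reductivity $k[V]^N$ is the symmetric algebra of a graded $G$-stable subspace. Thus $V\git N$ is a representation of $G/N$, and the preimage of a coregular subgroup of $G/N$ is a coregular subgroup of $G$. Our goal in this section is the following.

\begin{theorem}
\label{thm:linear}
There is a coregular subgroup $N\subset G$ such that the representation $V\git N$ of $G/N$ is small or has an exceptional semi-invariant.
\end{theorem}

Let $D=D(A)$ be a normal diagonalizable subgroup containing $G^0$. Then $\Gamma=G/D$ is a finite group whose order $h$ is invertible in $k$. Since $G$ is the union of the cosets $gD$ with $g\in G(k)$, a subgroup normalized by $D$ and by $G(k)$ is normal.

Write $V=\bigoplus_{\chi\in A}V_\chi$ for the weight decomposition, and let
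\[
I=\{(\chi,i)\mid 1\le i\le\dim V_\chi\}.
\]
Bases of the $V_\chi$ give coordinates $x_j$ for $j\in I$. We identify the diagonal torus $\T$ with the locus in $V$ where no $x_j$ vanishes. Let $L=\Z^I$, with basis $e_j$ and coordinate functions $v_j$. Let $M$ be the kernel of the map $L\to A$ sending $e_{\chi,i}$ to $\chi$. Then
\[
Y:=V\git D=\Spec k[M\cap\N^I].
\]
The group $\Gamma$ acts on $Y$ and on $A$. We let it act on $I$ by $\gamma(\chi,i)=(\gamma\chi,i)$, and hence on $L$ and $M$.

\begin{definition}
We say $D$ \emph{acts canonically} if $L\to A$ is surjective, $M$ contains a vector with all coordinates positive, and the $v_j|_M$ are, without repetition, the first lattice points on the extremal rays of the cone they span.
\end{definition}

This says that $V\to Y$ is Cox's presentation \cite{cox} of the toric variety $Y$. In the language of \cite{sat}, the map $M\cap\N^I\to\N^I$ is then a minimal free resolution.

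\begin{lemma}
\label{l:canonical}
There is a coregular subgroup $N$ of $G$, contained in $D$, such that either $V\git N$ has an exceptional semi-invariant for $G/N$, or $D/N$ acts canonically on $V\git N$.
\end{lemma}
\begin{proof}
Let $A_0$ be the group of units of the submonoid of $A$ generated by the weights. It is $\Gamma$-stable. A monomial has weight in $A_0$ if and only if each of its variables does, so $D(A/A_0)$ is coregular. Dividing by it, we may assume that the weights generate $A$ as a monoid. Then $L\to A$ is surjective and $M$ contains a positive vector. Hence the $v_j|_M$ are non-zero and span a strictly convex cone.

Let $J$ be the set of $j$ such that $v_j|_M$ does not lie on an extremal ray. If $\dim V_\chi\ge2$ and $i'\ne i$, then $v_{\chi,i}$ is the only $v_j$ which is negative on $e_{\chi,i'}-e_{\chi,i}\in M$, so $(\chi,i)\notin J$. Thus $J$ indexes a $\Gamma$-stable set of one-dimensional weight spaces, and $x=\prod_{j\in J}x_j$ is a semi-invariant of $G$. The codimension of the image of $\{x_j=0\}$ in $Y$ is the dimension of the smallest face containing $v_j|_M$. As $Y\to V\git G$ is finite, $x$ is exceptional if $J\neq\varnothing$.

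Suppose $J=\varnothing$. For an extremal ray $\rho$ with first lattice point $u_\rho$, let $b_\rho=\sum n_je_j$, the sum being over those $j$ for which $v_j|_M=n_ju_\rho$ lies on $\rho$. Every $m\in M$ equals $\sum_\rho u_\rho(m)b_\rho$. So $L'=\bigoplus\Z b_\rho$ is a $\Gamma$-stable lattice containing $M$, and $N=D(L/L')$ is normal in $G$. Its invariant ring is the polynomial ring on the monomials $x^{b_\rho}$, on which $D/N=D(L'/M)$ acts canonically.
\end{proof}

Until the proof of Theorem \ref{thm:linear}, we assume that \emph{$G$ acts faithfully, $D$ acts canonically, and $D$ is maximal among normal diagonalizable subgroups}.

Let $V^\circ\subset V$ be the big open subset where at most one coordinate vanishes. For each $j$ there is $m\in M$ with $v_j(m)=0$ and $v_i(m)>0$ for $i\ne j$. Since $v_j(M)=\Z$, the weights of the $x_i$ with $i\neq j$ generate $A$. So $\{x^m\ne0\}$ is a $D$-torsor over its image in $Y$. It follows that $V^\circ$ is the preimage of the union $Y^\circ$ of the torus orbits of codimension at most one, and that $V^\circ\to Y^\circ$ is a $D$-torsor.

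\begin{definition}
An element $g\in G(k)\smallsetminus D(k)$ is
\begin{itemize}
\item of \emph{type I} if it is a pseudo-reflection of $V$ preserving each $V_\chi$;
\item of \emph{type II} if it is an involution which acts on $M$ as a reflection, interchanges two weight spaces of dimension $2$, and is the identity on all other weight spaces;
\item of \emph{type III} if it is an involution which acts on $M$ as a reflection, is the identity on all weight spaces of dimension at least $2$, and fixes a point of $\T$.
\end{itemize}
\end{definition}

Each type is independent of the chosen bases and is stable under conjugation by $G(k)$.

\begin{lemma}
\label{l:types}
If $V$ is not small, then $G$ has an element of type I, II, or III.
\end{lemma}
\begin{proof}
We have $V\ne0$, so $\dim Y>0$. Suppose no $\gamma\ne1$ in $\Gamma$ fixes a prime divisor of $Y$ pointwise. Then $\Gamma$ acts freely on a big $\Gamma$-stable open subset $Y'\subset Y^\circ$. The preimage of $Y'$ is big in $V$, since $V^\circ\to Y^\circ$ is flat, and it is a $G$-torsor over $Y'/\Gamma$. This contradicts our hypothesis. So some $\gamma\ne1$ fixes a prime divisor $E$ pointwise.

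Lift $\gamma$ to $g\in G(k)$. Since $g^h\in D(k)$, the element $g$ is semisimple. For each cycle $\chi,\dots,\gamma^{\ell-1}\chi$ of weights, choose an eigenbasis for $g^\ell$ on $V_\chi$ and transport it by $g,\dots,g^{\ell-1}$. In these coordinates $g$ is a monomial matrix whose underlying permutation is the action of $\gamma$ on $I$. As the $v_j|_M$ are distinct, this permutation is determined by the action of $\gamma$ on $M$.

Suppose first that $E$ is the toric divisor corresponding to $v_j$. Then $\gamma$ is the identity on $M\cap\ker v_j$ and preserves $v_j|_M$. Being of finite order, it is the identity on $M$, so $g$ is diagonal. Consider the point of $V^\circ$ with $x_j=0$ and all other coordinates $1$. It lies over $E$, so after multiplying $g$ by an element of $D(k)$ we may assume that $g$ fixes it. Then $g$ has type I.

Otherwise $E$ meets the torus $\T/D=D(M)$. In the same way we may assume that $g$ fixes a point of $\T$. After rescaling the coordinates, $g$ is a non-trivial permutation matrix. The fixed locus of $\gamma$ in $D(M)$ is then $D(M/(1-\gamma)M)$, so $1-\gamma$ has rank one on $M$. Thus $\gamma$ acts on $M$ as a reflection, and $g^2=1$. If $\gamma$ fixes every weight of multiplicity at least $2$, then $g$ has type III. If it sends such a weight $\chi$ to $\chi'\ne\chi$, then $(1-\gamma)M_\Q$ is spanned by
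\begin{equation}
\label{eq:alpha}
\alpha=(1-\gamma)(e_{\chi,1}-e_{\chi,2})=e_{\chi,1}-e_{\chi,2}-e_{\chi',1}+e_{\chi',2}.
\end{equation}
An index $j$ is fixed by $\gamma$ if and only if $v_j|_M$ is, that is, if and only if $v_j(\alpha)=0$. So exactly four indices are moved, and $g$ has type II.
\end{proof}

We now treat the three types in turn. We use Dicman's lemma \cite[14.5.7]{robinson}: in any group, a finite conjugation-stable set of elements of finite order generates a finite subgroup. We also use the classical Chevalley-Shephard-Todd theorem \cite[V, \S5]{bourbaki}: a finite group generated by pseudo-reflections, of order invertible in $k$, has polynomial invariants.

\begin{proposition}
\label{p:I}
If $G$ has an element of type I, then it has a coregular subgroup not contained in $D$.
\end{proposition}
\begin{proof}
If $g$ has type I, then $g^h\in D(k)$ fixes a hyperplane. This hyperplane meets $V^\circ$, so $g^h=1$. As $g$ commutes with $D$, two elements of type I in the same coset of $D$ differ by an element of the finite group $D(k)[h]$. By Dicman's lemma, the elements of type I generate a finite group $N$. It is centralized by $D$ and normalized by $G(k)$. Its order is invertible in $k$, because neither $D(k)$ nor $\Gamma$ has an element of order $\operatorname{char}k$. Hence $N$ is coregular.
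\end{proof}

The basic example of type II is a reflection in $\mathrm O_2$ acting on $k^2\oplus k^2$. The next proof uses Klein's description of the semi-invariant binary forms of a finite group. A similar mechanism appears for Euclidean quivers in \cite{sw}.

\begin{proposition}
\label{p:II}
If $G$ has an element of type II, then it has a coregular subgroup not contained in $D$.
\end{proposition}
\begin{proof}
Note that $h$ is even, so $\operatorname{char}k\ne2$. Let $g$ have type II and interchange $V_\chi$ and $V_{\chi'}$. Let $\tau_g$ be the torus which acts by $t$ on $V_\chi$, by $t^{-1}$ on $V_{\chi'}$, and trivially on the other weight spaces. For $m\in M$, the vector $(1-g)m$ is a multiple of the vector \eqref{eq:alpha}. Therefore $m_{\chi,1}+m_{\chi,2}=m_{\chi',1}+m_{\chi',2}$, which shows $\tau_g\subset D$. The elements of type II in $gD(k)$ are exactly those of $g\tau_g(k)$, and the commutator of $g$ with any scheme-valued point of $D$ lies in $\tau_g$.

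Let $N$ be the group generated by the elements of type II. It contains the torus $T$ generated by the $\tau_g$, and $N/T$ is finite by Dicman's lemma. So $N$ is a smooth closed subgroup. It is normalized by $G(k)$ and by $D$, hence normal.

Join two weights by an edge if their weight spaces are interchanged by an element of type II. Then $N$ is a product over the components of this graph, and $k[V]^N$ is the corresponding tensor product. To show that it is polynomial, we consider one component at a time. So let $N$ act on $V=U_1\oplus\dots\oplus U_n$, where $n\ge2$ and $\dim U_i=2$. Here $T$ consists of the tuples of scalars with product $1$, and the $h$-th power of any element of $N$ is a tuple of scalars.

\emph{Suppose $n=2$.} Then $k[V]^T=\Sym(U_1^*\otimes U_2^*)/(q)$, where $q$ is the determinant of a generic $2\times2$ matrix. In suitable bases, an element of type II acts on these matrices by transposition, which is a pseudo-reflection fixing $q$. So $N$ acts on $U_1^*\otimes U_2^*$ through a finite pseudo-reflection group. Its order is invertible in $k$, since $h$-th powers act by scalars. Thus $\Sym(U_1^*\otimes U_2^*)^N$ is polynomial. The form $q$ is non-degenerate, so it is not a polynomial in the invariant linear forms. It is therefore a member of a system of basic invariants, and $k[V]^N=\Sym(U_1^*\otimes U_2^*)^N/(q)$ is polynomial.

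\emph{Suppose $n\ge3$.} Using elements of type II along a spanning tree, identify all $U_i$ with one space $U$, so that $N$ contains the group $\mathfrak S_n$ permuting the summands. For $a\in\GL(U)$, let $a_i$ denote $a$ acting on the $i$-th summand, and put
\[
K=\{a\in\GL(U)\mid a_1a_2^{-1}\in N\}.
\]
Then $N$ is generated by $\mathfrak S_n$ and the $a_ia_j^{-1}$ with $a\in K$. For $a,b\in K$ we have
\[
[a_1a_2^{-1},b_1b_3^{-1}]=[a,b]_1,\qquad
(a_1a_2^{-1})(b_1b_2^{-1})[b,a]_2=(ab)_1(ab)_2^{-1}.
\]
Hence $K$ is a group and $N\supset[K,K]^n$. The group $K$ contains the scalars, and $\bar K=K/k^*$ is finite of exponent dividing $h$.

For a character $\psi$ of $K$, let $k[U]_\psi$ be the space of semi-invariants of weight $\psi$. The invariant ring of $[K,K]^n$ is the direct sum of the spaces $k[U]_{\psi_1}\otimes\dots\otimes k[U]_{\psi_n}$. Invariance under the $a_ia_j^{-1}$ forces the $\psi_i$ to agree, so
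\begin{equation}
\label{eq:sym}
k[V]^N=\bigoplus_\psi\bigl(k[U]_\psi^{\otimes n}\bigr)^{\mathfrak S_n}.
\end{equation}

Let $\Pi\subset k[U]$ be the two-dimensional space of forms whose divisors are the fibers of $\mathbb P(U)\to\mathbb P(U)/\bar K\cong\mathbb P^1$. The group $K$ acts on $\Pi$ by a character. Let $d_1,\dots,d_r\ge2$ be the ramification indices over the branch points. The cover is tame, so $\sum(1-1/d_i)=2-2/|\bar K|$, and hence $r\le3$. The branch points correspond to pairwise non-proportional elements $f_i^{d_i}\in\Pi$, with $f_i$ semi-invariant.

A semi-invariant form has $\bar K$-invariant divisor, so it lies in one of the spaces
\[
f_1^{c_1}\cdots f_r^{c_r}\Sym^m\Pi,\qquad 0\le c_i<d_i,\quad m\ge0.
\]
The ratio of two semi-invariants of the same weight is a rational function on $\mathbb P(U)/\bar K$. So the weight determines the $c_i$ and $m$, and these spaces are exactly the non-zero $k[U]_\psi$. By \eqref{eq:sym}, the ring $k[V]^N$ is generated by the elements $F_i=f_i^{\otimes n}$ over
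\[
C=\bigoplus_m\bigl((\Sym^m\Pi)^{\otimes n}\bigr)^{\mathfrak S_n}.
\]
By the fundamental theorem on symmetric polynomials, $C$ is the polynomial ring on the $(n+1)$-dimensional space $C_1=(\Pi^{\otimes n})^{\mathfrak S_n}$. Since $r\le3\le n+1$, the elements $F_i^{d_i}=(f_i^{d_i})^{\otimes n}$ of $C_1$ are linearly independent, by Vandermonde's determinant. Extending them to a basis of $C_1$, we see that $k[V]^N$ is generated by $n+1$ elements. It has dimension $n+1$, so it is polynomial.
\end{proof}

For type III we use the orbit sum argument of \cite[VI, \S3]{bourbaki}, as in \cite{lorenz,cgs}.

\begin{proposition}
\label{p:III}
If $G$ has an element of type III, then it has a coregular subgroup not contained in $D$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the set of elements of type III, let $\bar\Sigma$ be its image in $\Gamma$, and let $W=\langle\bar\Sigma\rangle$. The subgroup of $G$ acting by scalars on every $V_\chi$ is normal and diagonalizable, so it equals $D$ by maximality. An element of $\langle\Sigma\rangle$ acting trivially on $I$ lies in this subgroup. Hence $W$ acts faithfully on $I$, and so on $M$.

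For $s\in\bar\Sigma$, choose a generator $\alpha_s$ of $(1-s)M\cong\Z$. The $\pm\alpha_s$ form a reduced root system in their span, with Weyl group $W$. Choose simple roots $\alpha_1,\dots,\alpha_r$, with reflections $s_1,\dots,s_r$. Let
\[
M'=\{a\in L\mid (1-s)a\in\Z\alpha_s\text{ for all }s\in\bar\Sigma\},
\]
and write $(1-s_i)a=\alpha_i^\vee(a)\alpha_i$ for $a\in M'$. The lattice $M'$ contains $M$ and is $\Gamma$-stable, so $D_0=D(L/M')\subset D$ is normal in $G$.

Choose $g_i\in\Sigma$ over $s_i$, with fixed point $t_i\in\T$. The fixed locus of $g_i$ in $D(M)$ is defined by $t^{\alpha_i}=t_i^{\alpha_i}$. The $\alpha_i$ are linearly independent, so these equations have a common solution. Rescale the coordinates so that it is the image of $(1,\dots,1)$. Then the coset $g_iD(k)$ contains the permutation matrix of $s_i$. We may thus regard $W$ as a group of permutation matrices in $G$. Put $N=D_0\rtimes W$.

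We show that $N$ is normal. Since $(1-w)M'\subset M$ for $w\in W$, we have $[D,W]\subset D_0$, so $D$ normalizes $N$. Next write $g\in\Sigma$ as $ds$ with $d\in D(k)$ and $s\in\bar\Sigma$. If $t\in\T$ is fixed by $g$, then $d=t/s(t)$. Given $a\in M'$, choose $m\in M$ with $(1-s)a=(1-s)m$. Then $d^a=t^{(1-s)a}=d^m=1$, so $d\in D_0$. Thus $N=D_0\langle\Sigma\rangle$, which is normalized by $G(k)$.

It remains to show that $k[V]^N=k[M'\cap\N^I]^W$ is polynomial. Every $W$-orbit of linear forms meets the antidominant chamber. So in each orbit $O\in I/W$ we can choose $j_O$ with $v_{j_O}(\alpha_i)\le0$ for all $i$. We claim that
\[
\Theta:M'\longrightarrow\Z^r\times\Z^{I/W},\qquad a\longmapsto\bigl((\alpha_i^\vee(a))_i,(v_{j_O}(a))_O\bigr)
\]
is an isomorphism. An element of the kernel is $W$-invariant and has a zero coordinate in each orbit, so it is zero. Conversely, any prescribed integer values are attained by some $a\in L_\Q$ which is the sum of an element of the weight lattice and a $W$-invariant vector. Then $(1-s)a\in\Z\alpha_s$ for all $s$, and $a-wa\in M$ for all $w$. Since the $v_{j_O}(a)$ are integers, so are all coordinates of $a$. This proves the claim.

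If $a\in M'$ is dominant, then $a-wa\in\sum\N\alpha_i$, so $v_{j_O}(a)$ is the smallest coordinate of $a$ in the orbit $O$. Hence $\Theta$ identifies the monoid $P_+$ of dominant elements of $M'\cap\N^I$ with the free monoid $\N^r\times\N^{I/W}$. The orbit sums $\sigma_a=\sum_{b\in Wa}x^b$ for $a\in P_+$ are a basis of $k[V]^N$. The product $\sigma_a\sigma_b$ is $\sigma_{a+b}$ plus a combination of $\sigma_c$ of the same degree, with $c$ below $a+b$ in the dominance order. Thus the monomials in the orbit sums of the free generators of $P_+$ differ from this basis by a unitriangular matrix in each degree. So these orbit sums freely generate $k[V]^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Choose a coregular subgroup $N$, and a normal diagonalizable subgroup $D\subset G/N$ containing the identity component, such that $[G/N:D]$ is as small as possible. Replace $(G,V)$ by $(G/N,V\git N)$. Applying Lemma \ref{l:canonical} does not change the index, so we may assume that $D$ acts canonically.

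By minimality, $D$ is maximal among normal diagonalizable subgroups and contains every coregular subgroup. In particular it contains the kernel of the action. As $D$ acts faithfully, so does $G$. Propositions \ref{p:I}, \ref{p:II}, and \ref{p:III} now show that $G$ has no element of any of the three types. By Lemma \ref{l:types}, $V$ is small.
\end{proof}

\section{The Stacky Resolution Theorem}
\label{sec:stack}

We rely on the following local structure theorem of Alper, Hall, and Rydh.

\begin{theorem}[{\cite[\S6]{ahr2}}]
\label{thm:ahr}
Let $f:\YY\to X$ be a good moduli space morphism and let $x\in X$. After replacing $X$ by an affine \'etale neighborhood of $x$, we have $\YY\cong[\Spec B/\GL_n]$. If the closed point of $f^{-1}(x)$ has nice stabilizer, we can also arrange that $\YY\cong[\Spec B'/H]$, where $H$ is an extension of a finite constant group of order invertible on $X$ by a diagonalizable group scheme.
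\end{theorem}

In the second case all stabilizers of $\YY$ are nice, being subgroups of fibers of $H$.

\begin{definition}
The \emph{free locus} of a good moduli space morphism $f:\YY\to X$ is the set of $x\in X$ such that the closed point of $f^{-1}(x)$ has trivial stabilizer. We call $f$ a \emph{model} of $X$ if $\YY$ is regular with nice stabilizers. A model is \emph{small} if the preimage of its free locus is big.
\end{definition}

\begin{lemma}
\label{l:free}
The free locus is open, its formation commutes with base change, and $f$ is an isomorphism over it. The free locus of a small model is big in $X$.
\end{lemma}
\begin{proof}
By exactness of $f_*$, the residual gerbe at the closed point of $f^{-1}(x)$ is a gerbe over the residue field of $x$. This gives compatibility with base change. So we may assume that $X$ is affine and $\YY=[\Spec B/\GL_n]$.

If $x$ is in the free locus, the residual gerbe is the spectrum of a field, and the tautological vector bundle is trivial on it. After shrinking $X$, a basis lifts to sections on $\YY$. The locus where these are not a basis is closed and misses $f^{-1}(x)$, so we may assume it is empty. Then $\Spec B\cong\YY\times\GL_n$. Hence $\YY$ is affine and equals $X$.

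For the last statement, let $x\in X$ have codimension at most one. As $X$ is normal, the non-empty fiber $f^{-1}(x)$ is cut out over the local ring of $x$ by at most one equation. It therefore contains a point of codimension at most one in $\YY$.
\end{proof}

\begin{lemma}
\label{l:extend}
Let $\YY\to X$ be a good moduli space morphism with nice stabilizers. If $\mathcal T$ is a regular stack over $X$ and $\mathcal U\subset\mathcal T$ is big, then $\Hom_X(\mathcal T,\YY)\to\Hom_X(\mathcal U,\YY)$ is an equivalence.
\end{lemma}
\begin{proof}
A section over $\mathcal U$ of an affine morphism to $\mathcal T$ extends uniquely to $\mathcal T$. Since $\YY\to X$ has affine diagonal, this gives full faithfulness.

Essential surjectivity is then local on $\mathcal T$. We may assume that $\mathcal T$ is a scheme and that $\YY=[\Spec B/H]$, with $H$ an extension of a finite group $\Gamma$ by a subgroup $D\subset\Gm^r$. A map $\mathcal U\to\YY$ induces a $\Gamma$-torsor on $\mathcal U$, which extends to $\mathcal T$ by Zariski-Nagata purity. After passing to this \'etale cover, the map lifts to $[\Spec B/D]$, which is affine over $B\Gm^r$. The resulting $r$ line bundles on $\mathcal U$ extend to $\mathcal T$, since $\mathcal T$ is regular. What remains to be extended is a section of an affine morphism.
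\end{proof}

We next construct small models locally. Through Proposition \ref{p:local}, $R$ is an excellent strictly henselian local ring with residue field $\kappa$, and $\YY$ is a model of $\Spec R$. Every point of $\YY$ specializes to its unique closed point, so $\YY$ is integral. Let $\GG$ be the residual gerbe at the closed point and $\II$ its ideal. Both $\GG$ and $\YY$ are regular, so $\bigoplus\II^i/\II^{i+1}=\Sym(\II/\II^2)$. We have $\GG_{\bar\kappa}\cong BG$ for a nice group scheme $G$ over $\bar\kappa$, and $\II/\II^2$ pulls back to the dual of a representation $V$. We call $(G,V)$ the \emph{normal representation} of $\YY$.

\begin{lemma}
\label{l:lift}
Every representation $E$ of $G$ is the pullback of a vector bundle on $\YY$.
\end{lemma}
\begin{proof}
We may assume $E$ is irreducible. Write $\YY=[\Spec B/\GL_n]$, so that $G\subset\GL_n$. Then $E$ is a summand of the pullback of a tensor product $\mathcal W$ of copies of the tautological bundle and its dual. The finite $R$-algebra $\End(\mathcal W)$ surjects onto $\End(\mathcal W|_\GG)$. The latter becomes semisimple over $\bar\kappa$. As $\kappa$ is separably closed, it is a product of matrix algebras over $\kappa$. So it has an idempotent whose image pulls back to $E$. This idempotent lifts to $\End(\mathcal W)$, since $R$ is henselian.
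\end{proof}

\begin{lemma}
\label{l:cofinal}
Let $\mathcal Z$ be a stack with an affine good moduli space, $\mathcal J$ a coherent ideal, and $\mathcal F$ a coherent sheaf. There is $c\geq1$ such that $H^0(\mathcal J^{ci}\mathcal F)\subset H^0(\mathcal J)^iH^0(\mathcal F)$ for all $i\ge1$.
\end{lemma}
\begin{proof}
The relative spectrum of $\bigoplus\mathcal J^i$ is noetherian and cohomologically affine. So the graded ring $\bigoplus H^0(\mathcal J^i)$ is noetherian, and $\bigoplus H^0(\mathcal J^i\mathcal F)$ is a finite module over it. If they are generated in degrees at most $c_1\geq 1$ and $c_2$, take $c=c_1+c_2$.
\end{proof}

The next three propositions carry the three notions in Theorem \ref{thm:linear} over to $\YY$.

\begin{proposition}
\label{p:quotient}
Let $N\subset G$ be coregular. Then $\Spec R$ has a model $\YY'$ with normal representation $(G/N,V\git N)$, and with the following property:
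\begin{enumerate}
\item[$(*)$] If $\YY$ is flat over a ring $R_0\to R$, then so is $\YY'$. If $R_1$ is a finite local $R$-algebra and $\YY_{R_1}$ is regular, then so is $\YY'_{R_1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a faithful representation of $G/N$, say of dimension $r$, and lift it to a vector bundle on $\YY$ by Lemma \ref{l:lift}. Its frame bundle $\mathcal P$ is affine over $\YY$. So $\mathcal P$ has a good moduli space $\Spec C$, of finite type over $R$. Put $\YY'=[\Spec C/\GL_r]$. The morphism $g:\YY\to\YY'$ pulls back to $\mathcal P\to\Spec C$, so $g_*$ is exact and $g_*g^*=\mathrm{id}$. Hence $H^0(\YY',-)=H^0(\YY,g^*(-))$ is right exact, and $\Spec R$ is the good moduli space of $\YY'$.

Let $\GG'\subset\YY'$ be defined by $\II'=g_*\II$. Its preimage in $\Spec C$ is the good moduli space of $\mathcal P|_\GG$, which over $\bar\kappa$ becomes $\GL_r/(G/N)$. So this preimage is integral, and $\GG'_{\bar\kappa}=B(G/N)$. Thus $\GG'$ is the residual gerbe at the closed point of $\YY'$, and $\YY'$ has nice stabilizers by Theorem \ref{thm:ahr}. The graded algebra
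\[
\mathcal A=\bigoplus_i g_*(\II^i)/g_*(\II^{i+1})=g_*\Sym(\II/\II^2)
\]
on $\GG'$ pulls back to $\bar\kappa[V]^N$. Let $\mathcal W=\mathcal A_+/\mathcal A_+^2$, and let $w$ be its rank. A graded splitting $\mathcal W\to\mathcal A_+$ exists by linear reductivity. It induces an isomorphism $\Sym\mathcal W\cong\mathcal A$, as one checks over $\bar\kappa$.

Let $(O,\mathfrak m)$ be the local ring of $C$ at the generic point of the preimage of $\GG'$. The ideals $g_*(\II^i)$ induce a filtration $F^i$ of $O$ with $F^1=\mathfrak m$. Its associated graded ring is polynomial on $w$ generators. By Lemma \ref{l:cofinal}, $F^{ci}\subset\mathfrak m^i\subset F^i$. Lifts of the $w$ generators generate $\mathfrak m$ modulo $F^{2c}\subset\mathfrak m^2$, so they generate $\mathfrak m$. The length of $O/F^i$ grows like $i^w$, so $\dim O=w$. Hence $O$ is regular. Every point of $\YY'$ specializes to the closed point, so $\YY'$ is regular. Moreover, $\II'/\II'^2$ has rank $w$, and has a finite filtration whose associated graded is a quotient of $\mathcal W$. By linear reductivity $\II'/\II'^2\cong\mathcal W$, which gives the normal representation.

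We check $(*)$. Flatness passes from $\YY$ to $\mathcal P$, and then to $C$. Suppose $\YY_{R_1}$ is regular. It is then a model of $\Spec R_1$, with a normal representation $(G,V_1)$. Both $V^*$ and $V_1^*$ surject onto the conormal representation of $BG$ in the geometric closed fiber of $\YY$. The kernels are spanned by images of elements of $R$ and $R_1$, so $G$ acts trivially on them. Thus $V$ and $V_1$ agree up to trivial summands, and $N$ is coregular for $V_1$. The construction of $\YY'$ commutes with base change, so the argument above shows that $\YY'_{R_1}$ is regular.
\end{proof}

\begin{proposition}
\label{p:remove}
If $V$ has an exceptional semi-invariant, then some open substack of $\YY$ is a model of $\Spec R$ whose closed point has stabilizer of dimension less than $\dim G$.
\end{proposition}
\begin{proof}
Let $x$ be exceptional of degree $d$. View it as an element of $(\bar\kappa[V]\otimes\Lambda)^G$ for a one-dimensional representation $\Lambda$, and lift $\Lambda$ to a line bundle $\LL$ on $\YY$. By \eqref{eq:exc}, for all $n\ge0$ we have
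\[
\bigoplus_i\bigl(H^0(\II^i\LL^n)/H^0(\II^{i+1}\LL^n)\bigr)\otimes_\kappa\bar\kappa=(\bar\kappa[V]\otimes\Lambda^n)^G=\bar\kappa[V]^Gx^n.
\]
For $n=1$ the summand with $i=d$ is one-dimensional. So there is $s\in H^0(\II^d\LL)$ whose initial form is a non-zero multiple of $x$. The displayed formula then shows that $H^0(\LL^n)=Rs^n+H^0(\II^i\LL^n)$ for all $i$. By Lemma \ref{l:cofinal} and Nakayama's lemma, $H^0(\LL^n)=Rs^n$. The open substack $\YY_s=\{s\ne0\}$ is affine over $\YY$, and its ring of functions is $\bigcup_ns^{-n}H^0(\LL^n)=R$. It is therefore a model.

The closed point of $\YY_s$ lies in the closed fiber of $\YY$ and differs from the closed point of $\YY$. Write $\YY=[\Spec B/\GL_n]$. The two points correspond to orbits in $\Spec(B\otimes_R\bar\kappa)$, the second lying in the boundary of the first. Hence the first has a stabilizer of smaller dimension.
\end{proof}

\begin{proposition}
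\label{p:small}
If $V$ is small, then $\YY$ is a small model.
\end{proposition}
\begin{proof}
Let $\mathcal D=\Spec_\YY\bigoplus_{i\in\Z}\II^it^{-i}$ be the deformation to the normal cone of $\GG$, where $\II^i=\OO_\YY$ for $i\le0$. It is affine over $\YY$, so it has a good moduli space. Let $\mathcal B\subset\mathcal D$ be the complement of the preimage of the free locus. By Lemma \ref{l:free}, $\mathcal B$ is closed, and it restricts to the corresponding loci for $\{t\ne0\}=\YY\times\Gm$ and for $\{t=0\}_{\bar\kappa}=[V/G]$.

If $\YY$ is not small, then $\mathcal B$ contains $\mathcal Z\times\Gm$, where $\mathcal Z$ is $\YY$ or a prime divisor in $\YY$. We have $\GG\subset\mathcal Z$, and the closure of $\mathcal Z\times\Gm$ meets $\{t=0\}$ in the normal cone of $\GG$ in $\mathcal Z$. This cone is either the whole normal bundle or a hypersurface in it. So $V$ is not small.
\end{proof}

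\begin{proposition}
\label{p:local}
$\Spec R$ has a small model $\YY'$ satisfying $(*)$.
\end{proposition}
\begin{proof}
We induct on $\dim G$. Apply Proposition \ref{p:quotient} to the subgroup $N$ of Theorem \ref{thm:linear}. If $V\git N$ is small, we conclude by Proposition \ref{p:small}. Otherwise Proposition \ref{p:remove} lowers the dimension of the stabilizer. Property $(*)$ is transitive and holds for open substacks.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $X$ be an excellent algebraic space which is \'etale locally the good moduli space of a regular Artin stack. Assume either that all closed points of $X$ have positive residue characteristic, or that these local stacks have nice stabilizers. Then $X$ has a stacky resolution $f:\XX\to X$ with the following properties.
\begin{enumerate}
\item $f$ is a small model. This determines $f$ up to canonical isomorphism, and $f$ commutes with smooth base change.
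\item If $h:\mathcal T\to X$ is a morphism from a regular stack and $h^{-1}(X^{reg})$ is big, then $h$ lifts to $\XX$, uniquely up to unique isomorphism.
\item If $X$ is of finite type over a regular excellent scheme $S$ and the local stacks are smooth over $S$, then $\XX$ is smooth over $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first case, Nagata's theorem and Theorem \ref{thm:ahr} show that the local stacks have nice stabilizers over an \'etale neighborhood of each closed point of $X$. These neighborhoods cover $X$. So in both cases $X$ has models \'etale locally.

We first prove uniqueness. Let $\XX_1$ and $\XX_2$ be small models of the same space. By Lemma \ref{l:free}, the intersection of their free loci is a big open substack of each of them. By Lemma \ref{l:extend}, its identity map extends to mutually inverse morphisms between $\XX_1$ and $\XX_2$, and any two morphisms $\XX_1\to\XX_2$ over the base are uniquely isomorphic.

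For existence, let $R$ be the strict henselization of $X$ at a point $x$; it is excellent. Proposition \ref{p:local} gives a small model of $\Spec R$, which we write as $[\Spec B/H]$ using Theorem \ref{thm:ahr}. Descend $B$, $H$, and the action to $B'$ and $H'$ over an affine \'etale neighborhood $\Spec R'$ of $x$. The finite type $R'$-algebra $B'^{H'}$ becomes $R$ after base change to $R$. So after refining the neighborhood, $\Spec R'$ is the good moduli space of $[\Spec B'/H']$. In this stack, consider the non-regular locus, together with the components of codimension at most one of the complement of the preimage of the free locus. Their union is closed, by excellence, and does not meet the fiber over $x$. Removing its image, we obtain a small model over an \'etale neighborhood of $x$.

Small models are stable under smooth base change. By the uniqueness above, the local small models carry canonical descent data, and they glue to a small model $\XX$ of $X$. This proves (1). The identity of $X^{reg}$ is a small model, so $f$ is an isomorphism over $X^{reg}$ by uniqueness. Part (2) now follows from Lemma \ref{l:extend}.

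For (3), let $x$ lie over $s\in S$, with $R$ as above. Apply $(*)$ with $R_0=\OO_{S,s}$ and $R_1=R\otimes_{R_0}k'$, where $k'$ runs through the finite purely inseparable extensions of the residue field of $s$. We find that $\XX\to S$ is flat with geometrically regular fibers, so it is smooth.
\end{proof}

In the situation of (3), $X^{reg}$ is open in $\XX$, so it is the smooth locus of $X$ over $S$.

\begin{example}
\label{ex:log}
Let $X$ be fs and log smooth over a field. By \cite[Prop 3.1]{sat}, the stack of \cite[Thm 3.2]{sat} is \'etale locally a smooth base change of $[\mathbb A^d/D]\to\mathbb A^d\git D$, with $D$ acting canonically. It is thus a small model, and equals $\XX$.

More generally, let $X$ be an excellent fs log regular scheme. Let $R$ be a strict henselization, $P\to R$ a chart with $P$ the characteristic monoid at the closed point, and $P\to F$ the minimal free resolution. Then $\Spec R$ is the good moduli space of
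\[
[\Spec(R\otimes_{\Z[P]}\Z[F])/D(F^{gp}/P^{gp})].
\]
By \cite[Thm 3.2]{kato}, $\hat R$ is either $\kappa[[P]][[t_1,\dots,t_r]]$ or $C[[P]][[t_1,\dots,t_r]]/(\theta)$, where $C$ is a Cohen ring and $\theta$ has constant term $p$. The completed local ring of $R\otimes_{\Z[P]}\Z[F]$ at the origin has the same form with $F$ in place of $P$, so it is regular. This model spreads out as in the proof above, so Theorem \ref{thm:main} applies to $X$.
\end{example}

\begin{example}
\label{ex:quot}
Let $X$ be a separated variety over $k$ to which Theorem \ref{thm:main} applies, for instance one which is \'etale locally toric. Let $\Gamma$ be a finite group of order invertible in $k$ acting on $X$. By uniqueness the action lifts to $\XX$, and $[\XX/\Gamma]$ is a model of $X/\Gamma$. So $X/\Gamma$ has a stacky resolution, although $[\XX/\Gamma]$ itself is usually not one.

Such quotients can be neither toric nor finite linearly reductive quotient singularities. If $\operatorname{char}k\ne2$ and $n\ge3$, the space of symmetric $n\times n$ matrices of rank at most $2$ has the small model $[(k^2)^{\oplus n}/\mathrm O_2]$. The stabilizer at the origin is neither finite nor diagonalizable, so by uniqueness this singularity is of neither kind.
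\end{example}

\section{The Chevalley-Shephard-Todd Theorem\\for Nice Group Schemes}
\label{sec:cst}

Throughout this section, $G$ is a nice group scheme over an algebraically closed field $k$, $V$ is a representation of $G$, and $X=V\git G$. Let $G_{ref}$ be the smallest normal subgroup with the following property: if $K/k$ is a field extension and $v\in V(K)$ lies over a point of codimension at most one in $X$, then $(G_{ref})_K$ contains the stabilizer $G_v$. If $G$ is a finite constant group acting faithfully, then $G_{ref}$ is generated by the pseudo-reflections, and there are no exceptional semi-invariants.

\begin{theorem}
\label{thm:cst}
We have $G=G_{ref}$ if and only if $k[V]^G$ is a polynomial ring and $V$ has no exceptional semi-invariant.
\end{theorem}
\begin{proof}
Suppose $G=G_{ref}$. Let $N$ be coregular, possibly trivial, and suppose $x$ is an exceptional semi-invariant on $V\git N$. Its character is non-trivial by \eqref{eq:exc}. But $x$ does not vanish at any $v$ as above, so its character is trivial on each $G_v$, and hence on $G$. Thus there is no such $x$. By Theorem \ref{thm:linear}, $V\git N$ is small for some coregular $N$. Its free locus is big by Lemma \ref{l:free}, so $G_{ref}\subset N$. Hence $G$ is coregular.

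Conversely, suppose $k[V]^G$ is polynomial and there is no exceptional semi-invariant. Put $N=G_{ref}$, $H=G/N$, and $Y=V\git N$. Over a geometric point of $X$ of codimension at most one, the closed orbit $G/G_v$ in $V$ maps onto the closed orbit $(G/G_v)\git N=H$ in $Y$. So the free locus $U$ of $[Y/H]\to X$ is big.

The preimage $V_U$ is also big. Otherwise, let $J\subset k[V]^G$ be the ideal of $X\smallsetminus U$, which is homogeneous. The reflexive hull of $Jk[V]$ would be a proper $G$-stable homogeneous principal ideal, and its generator would be exceptional.

Since $X$ is regular, Lemma \ref{l:extend} extends $U\to[Y/H]$ over $X$. This gives an $H$-torsor $P\to X$ and an equivariant map $P\to Y$ which is an isomorphism over $U$. Then
\[
k[P]=H^0(P_U,\OO)=H^0(Y_U,\OO)=H^0(V_U,\OO)^N=k[Y].
\]
So $H$ acts freely on $Y$. As it fixes the image of the origin, $H$ is trivial.
\end{proof}

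\section{A Counterexample in Characteristic Zero}
\label{sec:counter}

Throughout this section, $k$ is a field of characteristic zero and
\[
Q=\{x_1y_1+x_2y_2+x_3y_3+x_4y_4=0\}\subset\mathbb A^8_k.
\]

\begin{theorem}
\label{thm:counter}
The variety $Q$ is the good moduli space of a smooth Artin stack, but no \'etale neighborhood of its vertex has a stacky resolution.
\end{theorem}

The obstruction comes from Bott's theorem \cite{bott} that the top Chern class $c_n$ of a complex vector bundle on $S^{2n}$ is divisible by $(n-1)!$.

\begin{lemma}
\label{l:bott}
Let $G$ be a complex reductive group, possibly disconnected. Every class in $H^6(BG,\Z)$ takes even values on $\pi_6(BG)$.
\end{lemma}
\begin{proof}
Let $K$ be a maximal compact subgroup, and let $K_i$ be the simple factors of the universal cover of $[K^0,K^0]$. Then $\pi_6(BG)=\bigoplus\pi_6(BK_i)$, so it suffices to treat each $K_i$. Unless $K_i\cong\mathrm{SU}(n)$ with $n\ge3$, its Weyl group has no invariant of degree $3$. Then $H^6(BK_i,\Q)=0$ and all values are zero. In the remaining case, $H^6(B\mathrm{SU}(n),\Z)=\Z c_3$, and Bott's theorem applies.
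\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\SL_3$ act on four vectors $u_1,\dots,u_4\in k^3$ and one covector $\xi$. By the first fundamental theorem of invariant theory \cite{weyl}, the invariants are generated by
\[
x_i=\xi(u_i),\qquad y_i=(-1)^i\det(u_1,\dots,\widehat{u_i},\dots,u_4).
\]
These satisfy $\sum x_iy_i=0$. The general orbit is closed with trivial stabilizer, so the quotient has dimension $15-8=7$. Hence $Q$ is the good moduli space of $[\mathbb A^{15}/\SL_3]$.

Suppose an \'etale neighborhood $(X,x)$ of the vertex has a stacky resolution $\XX$. Descending to a finitely generated field and embedding it in $\C$, we may assume $k=\C$. We may also assume that $x$ is the only point over the vertex. By \cite[Thms 1.2 and 4.12]{ahr1}, after refining $X$ there are a reductive group $G$, a representation $V$, and an \'etale map $(X,x)\to(V\git G,0)$ such that
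\[
\XX\cong[P/G],\qquad P=V\times_{V\git G}X.
\]
The map $P\to X$ is a $G$-torsor over $X\smallsetminus\{x\}$.

Let $\Lambda=\{y_1=\dots=y_4=0\}$, which has codimension $3$ in $Q$. Let $Z\subset P$ be the closure of the preimage of $\Lambda\smallsetminus\{0\}$. It is $G$-stable and of pure codimension $3$ in the smooth variety $P$. So it has a class $[Z]\in H^6_G(P,\Z)$.

Choose an analytic neighborhood $\Omega$ of $x$ which maps homeomorphically onto open subsets of both $Q$ and $V\git G$. We take the latter to be defined by inequalities $|f_i|<\delta$, where the $f_i$ are homogeneous generators of $\C[V]^G$. Then $P_\Omega$ is a $G$-stable star-shaped open subset of $V$. So $[Z]|_{P_\Omega}$ is pulled back from a class $c\in H^6(BG,\Z)$. It follows that the class of $\Lambda$ in $H^6(\Omega\smallsetminus\{x\},\Z)$ is the pullback of $c$ under the classifying map of the torsor $P$.

For $\epsilon>0$, consider the $6$-sphere
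\[
\{(z,t)\in\C^3\times\mathbb R\mid |z|^2=t(\epsilon-t)\}.
\]
Embed it in $Q\smallsetminus\{0\}$ by $(x_1,\dots,x_4)=(z,t)$ and $(y_1,\dots,y_4)=(-\bar z,\epsilon-t)$. For small $\epsilon$ it lies in $\Omega$. It meets $\Lambda$ only at $(z,t)=(0,\epsilon)$. Near that point $x_4\ne0$, so $\Lambda$ is cut out in $Q$ by $y_1,y_2,y_3$, and these restrict to local coordinates on the sphere. The intersection is therefore transverse. We obtain a map $S^6\to BG$ on which $c$ takes the value $\pm1$, contradicting Lemma \ref{l:bott}.
\end{proof}

\begin{remark}
Niceness is also needed for the uniqueness of small models. The group $\SL_2$ acts on $(k^2)^{\oplus3}$ with quotient $\mathbb A^3$, and the quotient map is a torsor away from a locus of codimension $2$ in the source. Nevertheless, the quotient stack is not $\mathbb A^3$.
\end{remark}

\end{document}
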